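\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Periodic solutions to superlinear indefinite planar systems]{Periodic solutions to superlinear indefinite planar systems: a short proof via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feltrin, Sampedro and Zanolin used coincidence degree to prove that the planar system
\begin{equation*}
u'=h(t,v),\qquad v'=-\lambda a(t)g(u),
\end{equation*}
with a sign-changing weight $a$ of negative mean and a superlinear pair $(h,g)$, has a periodic solution with $u>0$. We give a short proof of their theorems under the same hypotheses. The positive part of the weight is multiplied by an unknown factor, one application of Schauder's theorem solves the modified problem, and two elementary estimates force the factor to equal one. Neither degree theory nor a separate maximum principle is needed.
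\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

This paper concerns the $T$-periodic solutions $(u,v)$, positive in the first component, of the planar system
\begin{equation}\label{S}
\begin{cases}
\,u'=h(t,v),\\
\,v'=-\lambda a(t)g(u),
\end{cases}
\tag{$\mathcal{S}$}
\end{equation}
where $\lambda>0$, the functions $h$ and $a$ are $T$-periodic in $t$, and $g(s)>0$ for $s>0$. Such a system comes from the scalar equation
\begin{equation*}
(\phi(t,u'))'+\lambda a(t)g(u)=0
\end{equation*}
when $h(t,\cdot)$ is the inverse of $\phi(t,\cdot)$. It therefore covers the linear operator $u''$, the $p$- and $p(t)$-Laplacians, and the Minkowski curvature operator. Since $a\,g(u)$ has zero mean along a periodic solution, a nonzero weight must change sign, and the problem is called \emph{indefinite}.

The question goes back to Butler \cite{Bu}, who asked whether $u''+a(t)u^{\beta}=0$, with $\beta>1$, has a positive periodic solution when the sign-changing weight has negative mean. The corresponding Neumann problem was treated variationally in \cite{BCN}. Feltrin and Zanolin \cite{FZ} answered Butler's question by means of Mawhin's coincidence degree, and Feltrin, Sampedro and Zanolin \cite{FSZ} extended the answer to system \eqref{S}. Recent related work includes continuation theorems for time-dependent operators \cite{BeFe} and uniqueness for two-step weights \cite{Ca}.

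In \cite{FSZ}, superlinearity at zero and at infinity is expressed by the conditions
\begin{align}
&\lim_{s\to0^{+}}\frac{h(t,Kg(s))}{s}=0,
&&\text{uniformly in $t$, for every $K\in\R$,}\label{zero}\\
&\lim_{s\to+\infty}\operatorname{sign}(K)\,\frac{h(t,Kg(s))}{s}=+\infty,
&&\text{uniformly in $t$, for every $K\neq0$.}\label{infinity}
\end{align}
The main result of that paper is the following; the standing hypotheses are listed in Section~\ref{section-2}.

\begin{theorem}[Feltrin, Sampedro and Zanolin]\label{th-intro}
Let $h$, $g$ and $a$ satisfy the standing hypotheses, and let $g$ be regularly oscillating at zero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Under \eqref{zero}, system \eqref{S} has a $T$-periodic solution with $u>0$ for all large $\lambda$.
\item Under \eqref{zero} and \eqref{infinity}, it has such a solution for all $\lambda>0$.
\end{enumerate}
\end{theorem}

The proof in \cite{FSZ}, the only one we know in this generality, computes the coincidence degree on a small and on a large set along two different homotopies. Each homotopy needs its own a priori estimates, and positivity is recovered from a weak and a strong maximum principle. Our aim is to replace this scheme by a shorter one, in three steps.
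\begin{enumerate}[leftmargin=70pt,labelsep=8pt]
\item[\textit{First step.}] Freeze $g$ outside an interval $[r,R]\subset\mathopen{]}0,+\infty\mathclose{[}$ and replace $a$ by $\mu a^{+}-a^{-}$, with $\mu>0$ unknown. Schauder's theorem gives a periodic solution for which $\max u=R$ if $\mu>1$, and $\max u=r$ if $\mu<1$.
\item[\textit{Second step.}] Show that a solution with $\min u\leq r$ stays below $R$ and has $\mu>1$.
\item[\textit{Third step.}] Show that a solution with $\min u>r$ and $\max u=R$ has $\mu<1$.
\end{enumerate}
Together these force $r<u<R$ and $\mu=1$. The useful feature of the factor $\mu$ is that it multiplies only $a^{+}$. It therefore drops out of the upper bound for $v'$, and a single estimate both excludes small solutions and gives positivity.

Several ingredients have precedents. Feeding a solvability condition back into the level of the unknown, inside a Schauder argument, is an idea of Lazer \cite{La}; for fixed point theorems of the same expansive type on cylinders, see \cite{Kw,Fe}. The constant of integration in Section~\ref{section-3} is chosen as in Man\'asevich and Mawhin \cite{MM}. Separate parameters in front of $a^{+}$ and $a^{-}$ are common in multiplicity results such as \cite{BFZ}, where they are prescribed rather than unknown. From \cite{FZ,FSZ} we keep two observations: small solutions are almost constant, and the maximum of a solution is attained in an interval where the weight is positive. A condition similar to \eqref{ratio} below, imposed at infinity, is used for singular equations by Hakl and Zamora \cite{HZ}. No lemma from these papers is used.

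Section~\ref{section-2} contains the hypotheses and the precise statements. The first step and the conclusion are in Section~\ref{section-3}, and the other two steps are in Section~\ref{section-4}. Section~\ref{section-5} gives two examples.

\section{Hypotheses and statement of the main result}\label{section-2}

The following hypotheses, which are those of \cite[Section~2]{FSZ}, are in force throughout. We write $\|\cdot\|_{1}$ for the norm of $L^{1}(0,T)$ and $a^{\pm}=\max\{\pm a,0\}$.

\medskip
\noindent\textbf{Hypotheses on $h$.}
The function $h\colon\R\times\R\to\R$ is continuous and $T$-periodic in $t$. For every $t$, the map $h(t,\cdot)$ is strictly increasing and vanishes at $0$. For $y\geq0$ we set
\begin{equation*}
h_{*}(y):=\min_{t\in[0,T],\;|\xi|=y}|h(t,\xi)|,
\qquad
h^{*}(y):=\max_{t\in[0,T],\;|\xi|=y}|h(t,\xi)|.
\end{equation*}
Both functions are continuous and strictly increasing, and they vanish at $0$.

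\medskip
\noindent\textbf{Hypotheses on $g$.}
The function $g\colon\mathopen{[}0,+\infty\mathclose{[}\to\R$ is continuous, vanishes at $0$ and is positive elsewhere. It is called \emph{regularly oscillating at zero} if $g(\omega s)/g(s)\to1$ as $(s,\omega)\to(0^{+},1)$. In terms of $h^{*}$ and $h_{*}$, conditions \eqref{zero} and \eqref{infinity} say, respectively, that for every $K>0$
\begin{equation*}
\lim_{s\to0^{+}}\frac{h^{*}(Kg(s))}{s}=0,
\qquad
\lim_{s\to+\infty}\frac{h_{*}(Kg(s))}{s}=+\infty.
\end{equation*}

\medskip
\noindent\textbf{Hypotheses on $a$.}
The weight $a$ is locally integrable and $T$-periodic, with $\int_{0}^{T}a(t)\dd t<0$. There are $N\geq1$ pairwise disjoint, nondegenerate closed intervals $J_{1},\dots,J_{N}$ in $\R/T\mathbb{Z}$ such that $a>0$ a.e.\ on their union and $a\leq0$ a.e.\ on its complement. In particular,
\begin{equation}\label{mean}
0<\|a^{+}\|_{1}<\|a^{-}\|_{1}.
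\end{equation}
We define
\begin{equation*}
\ell:=\frac14\min_{n}|J_{n}|,
\qquad
A:=\min\biggl\{\int_{t}^{t+\ell}a(\xi)\dd\xi\colon [t,t+\ell]\subseteq J_{n}\text{ for some $n$}\biggr\}.
\end{equation*}
Then $A>0$, being the minimum of a positive continuous function on a compact set.

\medskip

Solutions are pairs of absolutely continuous functions satisfying the equations almost everywhere. The equation $u'=h(t,v)$ implies that $u$ is of class $\mathcal{C}^{1}$ and that $u'$ has the sign of $v$. Hence \emph{$v$ vanishes at every extremum point of $u$}.

The two parts of Theorem~\ref{th-intro} are Theorems~2.1 and~2.2 of \cite{FSZ}, which we now state.

\begin{theorem}\label{th-1}
Let $g$ be regularly oscillating at zero and assume \eqref{zero}. Then there is $\lambda^{*}>0$ such that, whenever $\lambda>\lambda^{*}$, system \eqref{S} admits a $T$-periodic solution $(u,v)$ with $\min u>0$.
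\end{theorem}

\begin{theorem}\label{th-2}
Let $g$ be regularly oscillating at zero and assume \eqref{zero} and \eqref{infinity}. Then, for each $\lambda>0$, system \eqref{S} admits a $T$-periodic solution $(u,v)$ with $\min u>0$.
\end{theorem}

The variants in \cite[Remarks~2.2 and~2.3]{FSZ}, on differentiable $g$ and on Neumann conditions, follow from the same proof; see Remarks~\ref{rem-C1} and~\ref{rem-Neumann}.

\section{Abstract setting and strategy of the proof}\label{section-3}

Let $\lambda>0$ and $0<r<R$. We set
\begin{equation*}
\pi(s):=\min\{R,\max\{r,s\}\},\qquad \tilde g(s):=g(\pi(s)),\qquad s\in\R,
\end{equation*}
so that $\tilde g$ is uniformly continuous and lies between two positive constants. For $\mu>0$ we consider the system
\begin{equation}\label{Smu}
\begin{cases}
\,u'=h(t,v),\\
\,v'=\lambda\bigl(a^{-}(t)-\mu a^{+}(t)\bigr)\tilde g(u).
\end{cases}
\tag{$\mathcal{S}_{\mu}$}
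\end{equation}
We use Schauder's theorem in the following form (see \cite{GD}): \emph{a continuous map of a Banach space into itself with relatively compact range has a fixed point.}

\begin{proposition}\label{prop}
There exist $\mu>0$ and a $T$-periodic solution $(u,v)$ of \eqref{Smu} such that
\begin{equation}\label{level}
\max u=\pi(\mu\max u).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the space of continuous $T$-periodic real functions with the sup norm. For $u\in X$ define
\begin{equation*}
\mu(u):=\frac{\int_{0}^{T}a^{-}\tilde g(u)\dd t}{\int_{0}^{T}a^{+}\tilde g(u)\dd t}>0,
\qquad
W_{u}(t):=\lambda\int_{0}^{t}\bigl(a^{-}-\mu(u)a^{+}\bigr)\tilde g(u)\dd\xi.
\end{equation*}
Then $W_{u}\in X$, and both $\mu(u)$ and $W_{u}$ depend continuously on $u$. For $t\in[0,T]$, the value $W_{u}(t)$ is a difference of two numbers in $[0,B]$, where $B:=\lambda\|a^{-}\|_{1}\max\tilde g$. Thus $|W_{u}|\leq B$.

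The function $k\mapsto\int_{0}^{T}h(t,k+W_{u}(t))\dd t$ is continuous and strictly increasing, nonpositive at $-B$ and nonnegative at $B$. It has a unique zero $k(u)$, which lies in $[-B,B]$. If $u_{j}\to u$, every limit point of $k(u_{j})$ is a zero of the function associated with $u$, so $k(u_{j})\to k(u)$. Now put
\begin{gather*}
v_{u}:=k(u)+W_{u},\qquad U_{u}(t):=\int_{0}^{t}h(\xi,v_{u}(\xi))\dd\xi,\\
\Phi(u):=U_{u}-\max U_{u}+\pi\bigl(\mu(u)\max u\bigr).
\end{gather*}
The choice of $k(u)$ makes $U_{u}$ periodic, and $\Phi\colon X\to X$ is continuous. Every $\Phi(u)$ has its maximum in $[r,R]$ and is Lipschitz continuous with constant $h^{*}(2B)$. By the Arzel\`a--Ascoli theorem, the range of $\Phi$ is relatively compact. If $u$ is a fixed point of $\Phi$, then $(u,v_{u})$ solves \eqref{Smu} with $\mu=\mu(u)$ and satisfies \eqref{level}.
\end{proof}

The constants $r$ and $R$ will be chosen so that, for every $\mu>0$ and every $T$-periodic solution $(u,v)$ of \eqref{Smu}, the following hold.
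\begin{enumerate}[leftmargin=45pt,labelsep=10pt]
\item[$(\mathscr{H}_{r})$] If $\min u\leq r$, then $\max u<R$ and $\mu>1$.
\item[$(\mathscr{H}_{R})$] If $\min u>r$ and $\max u=R$, then $\mu<1$.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{th-1} and~\ref{th-2}]
Lemmas~\ref{lem-large} and~\ref{lem-choice} below provide $R$ such that $(\mathscr{H}_{R})$ holds for all $r\in\mathopen{]}0,R\mathclose{[}$. They do so for every $\lambda$ above a threshold $\lambda^{*}$ in the case of Theorem~\ref{th-1}, and for every $\lambda>0$ in the case of Theorem~\ref{th-2}. With $\lambda$ and $R$ fixed, Lemma~\ref{lem-small} provides $r$ such that $(\mathscr{H}_{r})$ holds.

Take $\mu$ and $(u,v)$ from Proposition~\ref{prop}. By \eqref{level}, $\rho:=\max u$ belongs to $[r,R]$. If $\min u\leq r$, then $(\mathscr{H}_{r})$ gives $\rho<R$ and $\mu>1$, so $\pi(\mu\rho)>\rho$, contrary to \eqref{level}. Hence $\min u>r$. If $\rho=R$, then $(\mathscr{H}_{R})$ gives $\pi(\mu\rho)<\rho$, again contrary to \eqref{level}. Therefore
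\begin{equation*}
r<u(t)<R,\quad\text{for all $t\in\R$.}
\end{equation*}
It follows that $\tilde g(u)=g(u)$ and that \eqref{level} reads $\rho=\mu\rho$. So $\mu=1$, and $(u,v)$ solves \eqref{S}.
\end{proof}

\section{Qualitative results}\label{section-4}

It remains to prove the three lemmas used above.

\subsection{Small solutions}

\begin{lemma}\label{lem-small}
Let $g$ be regularly oscillating at zero and assume \eqref{zero}. For all $\lambda>0$ and $R>0$ there is $r\in\mathopen{]}0,R\mathclose{[}$ such that $(\mathscr{H}_{r})$ holds.
\end{lemma}

\begin{proof}
For $\omega>1$ and $r>0$, let $m$ and $M$ be the minimum and the maximum of $g$ on $[r,\omega r]$. By regular oscillation and \eqref{mean}, we can fix $\omega>1$ such that
\begin{equation}\label{ratio}
M\|a^{+}\|_{1}<m\|a^{-}\|_{1}
\end{equation}
for all small $r$. Since $M=g(s)$ for some $s\in[r,\omega r]$, condition \eqref{zero} gives $h^{*}(\lambda\|a^{-}\|_{1}M)=o(r)$ as $r\to0^{+}$. We can thus fix $r$ satisfying \eqref{ratio} and
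\begin{equation}\label{slow}
\omega r<R,\qquad T\,h^{*}(\lambda\|a^{-}\|_{1}M)<(\omega-1)r.
\end{equation}
Note that $m\leq\tilde g(s)\leq M$ for all $s\in\mathopen{]}-\infty,\omega r\mathclose{]}$.

Let $(u,v)$ be a $T$-periodic solution of \eqref{Smu} with $u(t_{0})=\min u\leq r$, so that $v(t_{0})=0$. Suppose that $u$ takes the value $\omega r$, and let $t_{1}\in\mathopen{]}t_{0},t_{0}+T\mathclose{[}$ be the first time after $t_{0}$ at which it does. On $[t_{0},t_{1}]$ we have $v'\leq\lambda Ma^{-}$, hence $v\leq\lambda\|a^{-}\|_{1}M$. Then
\begin{equation*}
(\omega-1)r\leq u(t_{1})-u(t_{0})\leq T\,h^{*}(\lambda\|a^{-}\|_{1}M),
\end{equation*}
which contradicts \eqref{slow}. So $\max u<\omega r<R$. Integrating the second equation of \eqref{Smu} over a period, we find
\begin{equation*}
m\|a^{-}\|_{1}\leq\int_{0}^{T}a^{-}\tilde g(u)\dd t=\mu\int_{0}^{T}a^{+}\tilde g(u)\dd t\leq\mu M\|a^{+}\|_{1},
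\end{equation*}
and \eqref{ratio} yields $\mu>1$.
\end{proof}

\begin{remark}\label{rem-C1}
Regular oscillation served only to obtain \eqref{ratio} for one $\omega>1$ and some arbitrarily small values of $r$. Suppose instead that $g$ is of class $\mathcal{C}^{1}$ on some interval $\mathopen{]}0,\varepsilon\mathclose{[}$ and that $\limsup_{s\to0^{+}}sg'(s)/g(s)<+\infty$. Then $s^{-\kappa}g(s)$ is nonincreasing near zero for some $\kappa>0$, so that $M\leq\omega^{\kappa}g(r)$ and $m\geq\omega^{-\kappa}g(\omega r)$ for small $r$. Fix $\omega>1$ with $\omega^{2\kappa}\|a^{+}\|_{1}<\|a^{-}\|_{1}$. Since $g(\omega^{-j})$ is positive and tends to $0$, there are arbitrarily small $r=\omega^{-j}$ with $g(r)\leq g(\omega r)$, and these satisfy \eqref{ratio}. Both theorems therefore hold for such $g$ as well.
\hfill$\lhd$
\end{remark}

\subsection{Large solutions}

For $c>0$ we set
\begin{equation*}
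S_{c}:=\ell\,h_{*}(c),\qquad R_{c}:=S_{c}+\ell\,h^{*}(c).
\end{equation*}

\begin{lemma}\label{lem-large}
Let $\lambda>0$ and $c>0$ be such that
\begin{equation}\label{big}
\ell\,h_{*}(\lambda Ag(s))>s,\quad\text{for all $s\in[S_{c},R_{c}]$.}
\end{equation}
Then $(\mathscr{H}_{R})$ holds for $R=R_{c}$ and every $r\in\mathopen{]}0,R\mathclose{[}$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a $T$-periodic solution of \eqref{Smu} with $\min u>r$ and $u(t_{0})=\max u=R$. Then $\tilde g(u)=g(u)$ and $v(t_{0})=0$. The function $v$ is nonincreasing on each $J_{n}$ and nondecreasing on each gap between these intervals. If $t_{0}$ lies in a gap, then $v\geq0$ from $t_{0}$ to the right endpoint of the gap, so this endpoint is also a maximum point of $u$. We may therefore assume that $t_{0}\in J_{n}$ for some $n$.

Since $|J_{n}|\geq4\ell$, for one of the two signs the interval joining $t_{0}$ to $t_{2}:=t_{0}\pm2\ell$ is contained in $J_{n}$. Let $t_{1}$ be its midpoint and $y:=|v(t_{1})|$. As $t$ moves from $t_{0}$ to $t_{2}$, the function $|v|$ does not decrease and $u$ does not increase. Integrating $u'=h(t,v)$ on the two halves of the interval gives
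\begin{equation*}
u(t_{1})\geq R-\ell\,h^{*}(y),
\qquad
u(t_{1})\geq u(t_{1})-u(t_{2})\geq\ell\,h_{*}(y).
\end{equation*}
Using the first inequality if $y\leq c$ and the second if $y\geq c$, we obtain $u(t_{1})\geq S_{c}$.

Let $s$ be a minimum point of $g$ on $[u(t_{1}),R]\subseteq[S_{c},R_{c}]$. Integrating the equation for $v$ between $t_{0}$ and $t_{1}$ gives $y\geq\lambda\mu Ag(s)$. Consequently, by \eqref{big},
\begin{equation*}
\ell\,h_{*}(\lambda\mu Ag(s))\leq\ell\,h_{*}(y)\leq u(t_{1})\leq s<\ell\,h_{*}(\lambda Ag(s)).
\end{equation*}
Since $h_{*}$ is increasing, $\mu<1$.
\end{proof}

\begin{lemma}\label{lem-choice}
There exist $c>0$ and $\lambda^{*}>0$ such that \eqref{big} holds for all $\lambda>\lambda^{*}$. If \eqref{infinity} is satisfied, then for every $\lambda>0$ there exists $c>0$ such that \eqref{big} holds.
\end{lemma}

\begin{proof}
Since $R_{c}\to0$ as $c\to0^{+}$, we can fix $c$ with $R_{c}\leq\ell\,h_{*}(1)$. Let
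\begin{equation}\label{threshold}
\lambda^{*}:=\Bigl(A\min_{[S_{c},R_{c}]}g\Bigr)^{-1}.
\end{equation}
For $\lambda>\lambda^{*}$ and $s\in[S_{c},R_{c}]$ we have $\ell\,h_{*}(\lambda Ag(s))>\ell\,h_{*}(1)\geq s$.

If \eqref{infinity} holds and $\lambda>0$ is given, the inequality in \eqref{big} is true for all $s$ above some $s_{0}$. In particular $h_{*}$ is unbounded, and it suffices to take $c$ with $S_{c}>s_{0}$.
\end{proof}

\begin{remark}\label{rem-ratio}
In \cite[Theorem~4.2]{FSZ}, the bound for arbitrary $\lambda$ is obtained by adapting the estimate for large $\lambda$, with some details omitted. That estimate integrates $a$ over an interval whose length is proportional to the ratio between the lower and the upper envelope of $h$, and this ratio may tend to zero as $R\to+\infty$. Lemma~\ref{lem-large} uses only intervals of the fixed length $\ell$, so it requires no comparison between $h_{*}$ and $h^{*}$.
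\hfill$\lhd$
\end{remark}

\begin{remark}[Neumann boundary conditions]\label{rem-Neumann}
For the problem $v(0)=v(T)=0$, with $J_{n}\subseteq[0,T]$, take $X=\mathcal{C}([0,T])$ and $k(u)=0$ in Proposition~\ref{prop}. Then $v$ still vanishes at all extremum points of $u$, endpoints included. In Lemma~\ref{lem-small}, let $t_{1}$ be a point nearest to $t_{0}$ at which $u=\omega r$. If $t_{1}<t_{0}$, then $v\geq-\lambda\|a^{-}\|_{1}M$ on $[t_{1},t_{0}]$, which gives the same contradiction. In Lemma~\ref{lem-large}, a maximum point in a gap can be moved to either endpoint of the gap, and one of these belongs to some $J_{n}$. Nothing else changes.
\hfill$\lhd$
\end{remark}

\section{Examples}\label{section-5}

Many applications of Theorems~\ref{th-1} and~\ref{th-2} are given in \cite[Section~5]{FSZ}. We illustrate two features of the present proof with $g(s)=s^{\beta}$ and $a$ as in Section~\ref{section-2}.

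\subsection{$p(t)$-Laplacian operator}

Let $p\colon\R\to\mathopen{]}1,+\infty\mathclose{[}$ be continuous and $T$-periodic, with maximum $\overline{p}$. For the equation
\begin{equation*}
(|u'|^{p(t)-2}u')'+\lambda a(t)u^{\beta}=0
\end{equation*}
we have $h(t,y)=|y|^{1/(p(t)-1)}\operatorname{sign}(y)$. The power $y^{1/(\overline{p}-1)}$ equals $h^{*}(y)$ for $y\leq1$ and $h_{*}(y)$ for $y\geq1$. Hence \eqref{zero} and \eqref{infinity} hold when $\beta>\overline{p}-1$, and there is then a positive $T$-periodic solution for every $\lambda>0$. If $p$ is not constant, $h_{*}(y)/h^{*}(y)\to0$ as $y\to+\infty$, which is the situation of Remark~\ref{rem-ratio}.

\subsection{Minkowski curvature operator}

For the equation
\begin{equation*}
\biggl(\frac{u'}{\sqrt{1-(u')^{2}}}\biggr)'+\lambda a(t)u^{\beta}=0,\qquad\beta>1,
\end{equation*}
we have $h_{*}(y)=h^{*}(y)=y/\sqrt{1+y^{2}}$, and \eqref{zero} holds. The choice $c=1/3$ gives $S_{c}=\ell/\sqrt{10}$ and $R_{c}=2\ell/\sqrt{10}<\ell\,h_{*}(1)$. By \eqref{threshold}, there is a $T$-periodic solution with $0<u<2\ell/\sqrt{10}$ as soon as
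\begin{equation*}
\lambda>\frac{1}{A}\biggl(\frac{\sqrt{10}}{\ell}\biggr)^{\beta}.
\end{equation*}

\end{document}
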